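\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ke}{\mathsf{e}}
\newcommand{\kh}{\mathsf{h}}
\newcommand{\ku}{\mathsf{u}}
\newcommand{\kd}{\mathsf{d}}
\newcommand{\kt}{\mathsf{t}}
\newcommand{\kf}{\mathsf{f}}
\newcommand{\kg}{\mathsf{g}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\cl}[1]{\mathit{#1}}

\begin{document}

\title[A bijective reflection principle for free boundaries]{A bijective reflection principle for free boundaries and the symmetry classes of plane partitions}
\author{Claude}
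\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun's reflection principle expresses the square of an enumeration with a free boundary as an enumeration without one. We extend the principle to symmetric graphs that need not be two disjoint copies of a graph, which removes the square, and we prove it by a bijection. The free boundary matchings of a symmetric plane bipartite graph correspond, up to an explicit power of $2$, to the perfect matchings of another plane bipartite graph. The two extreme cases are Byun's principle and Ciucu's factorization theorem. As an application, we relate each of the four symmetry classes of plane partitions that have a free boundary, in every box, to classes that have none, by bijections that involve no signs. In particular, we obtain 1) a bijection between cyclically symmetric self-complementary plane partitions and pairs of totally symmetric self-complementary plane partitions, 2) bijections that reduce totally symmetric plane partitions to cyclically symmetric and cyclically symmetric transpose-complementary ones, and 3) a bijective proof of the factorization theorem of Ciucu and Krattenthaler for hexagons with holes.
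\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Nonintersecting paths and lozenge tilings with a fixed boundary are counted by determinants. When part of the boundary is free, one has to use the Pfaffians of Okada \cite{O} and Stembridge \cite{Ste} instead, and fewer tools are available. This paper is about passing from the second setting to the first. We begin with two known theorems.

For an $m\times n$ matrix $Z$ with $m\leq n$, let $\sigma(Z)$ be the sum of its maximal minors. Let $U_n$ be the $n\times n$ matrix with $1$ on the diagonal, $2$ above it, and $0$ below it.

\begin{thm}[Byun {\cite[Theorems 1.3 and 2.4]{B}}]\label{taa}
We have $\sigma(Z)^2=\det[ZU_nZ^T]$.
\end{thm}

If $Z$ is the path matrix of an acyclic directed graph, then $\sigma(Z)$ is the signed count of families of nonintersecting paths with free ending points. The determinant counts families with fixed ending points on the graph obtained by joining the original graph to its mirror image with a ladder. This is Byun's \textit{reflection principle} \cite[Theorem 2.5]{B}. Chern et al.\ \cite{CEF} extended Theorem \ref{taa} to a factorization of $\det[AXB^T+B(\mathcal{J}-X^T)A^T]$, where $\mathcal{J}$ is the all-ones matrix. Both proofs are algebraic, and both concern a skew-symmetric matrix plus a matrix of rank one.

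By a \textit{symmetric graph} we mean a finite plane bipartite graph $G$, with edge weights in a commutative ring containing $\frac12$, that is invariant under reflection in a horizontal line $\ell$ and has no edge crossing $\ell$. The vertices and edges lying on $\ell$ are the \textit{axis vertices} and \textit{axis edges}. We write $\M(G)$ for the sum of the weights of the perfect matchings of $G$.

\begin{thm}[Ciucu {\cite[Theorem 1.2]{C1}}]\label{tab}
If a symmetric graph $G$ has $2w$ axis vertices, then $\M(G)=2^w\M(G^+)\M(G^-)$. Here $G^+$ and $G^-$ are the two halves of $G$, each axis vertex is assigned to one of them according to its color and position, and the weights of the axis edges are halved.
\end{thm}

The square in Theorem \ref{taa} is the count for a very special symmetric graph, namely two disjoint mirror copies of one graph. This suggests the following question.
\begin{itemize}
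\item Does the reflection principle hold, without the square, for symmetric graphs whose two halves are joined along the axis? If so, is there a bijection behind it?
\end{itemize}

Our main theorem answers both parts affirmatively. Let $G$ be a symmetric graph, and let $H$ be its part in the closed upper half-plane. Fix a symmetric set of \textit{free} vertices off $\ell$, and give each free vertex $v$ and its mirror image the same weight $z_v$. A \textit{free matching} is a matching that covers every vertex that is not free. Its weight is the product of the weights of its edges and of its uncovered vertices, and $\M_f(G)$ is the sum of these weights. We make one assumption.
\begin{equation}\label{eaa}
\parbox{0.82\textwidth}{Some simple closed curve passes through the axis vertices and the free vertices of $H$, contains the axis edges, and has the rest of $H$ in its interior.}
\end{equation}
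This allows free vertices of both colors, on the outer face and on other faces that $\ell$ passes through. Starting at a point of the curve not on $H$, list the vertices on the curve in order as $x_1,\ldots,x_N$. A \textit{run} is a maximal sequence of consecutive free vertices in the list.

Suppose that there are $a$ axis vertices and $k$ runs. The \textit{class} of a free matching is the vector $\epsilon\in\{0,1\}^k$ in which $\epsilon_j$ is the parity of the number of uncovered vertices in the $j$-th run and its mirror image. Necessarily $\epsilon_1+\cdots+\epsilon_k\equiv a \pmod 2$. Given such an $\epsilon$, and an index $0\leq i\leq N$ for which $x_i$ and $x_{i+1}$ are not in the same run, let $p_i\in\{0,1\}$ be the parity of
\[
\#\{\text{axis vertices among }x_1,\ldots,x_i\}+\sum_{\text{runs $j$ within }x_1,\ldots,x_i}\epsilon_j .
\]
Take two disjoint copies $H_1$ and $H_2$ of $H$, and reverse the colors in $H_2$. Each $x_i$ then has a black copy $b_i$ and a white copy $w_i$. The graph $\widehat{G}_\epsilon$ is obtained in two steps.
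\begin{enumerate}
\item For each axis vertex $x_i$, delete $w_i$ if $p_i=1$, and delete $b_i$ if $p_i=0$. Each axis edge survives in exactly one copy, and we halve its weight.
\item For each run $x_r,\ldots,x_s$, add white vertices $h_{r-1},\ldots,h_s$ and black vertices $c_r,\ldots,c_s$. For $r\leq i\leq s$, add the edges $b_ih_{i-1}$, $b_ih_i$, $c_iw_i$ with weight $z_{x_i}$, and the edges $c_ih_{i-1}$, $c_ih_i$ with weight $1$. Then delete $h_{r-1}$ if $p_{r-1}=0$, and delete $h_s$ if $p_s=1$.
\end{enumerate}
We call the chain of squares $b_ih_{i-1}c_ih_i$ a \textit{seam}. Let $w(\epsilon)$ be the number of white axis vertices left in $\widehat{G}_\epsilon$.

\begin{thm}\label{tac}
Assume \eqref{eaa}. The graph $\widehat{G}_\epsilon$ is planar and bipartite. There is an explicit bijection from the free matchings of $G$ of class $\epsilon$ to the perfect matchings of $\widehat{G}_\epsilon$ decorated with one bit at each white axis vertex not covered by an axis edge. It preserves weights if the axis edges are given their original weights. Consequently,
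\begin{equation}\label{eab}
\M_f(G)=\sum_{\epsilon}2^{w(\epsilon)}\M(\widehat{G}_\epsilon).
\end{equation}
In particular, if the list consists of the axis vertices followed by one run, as can be arranged when the free vertices lie on the outer face, then there is only one class and
\begin{equation}\label{eac}
\M_f(G)=2^{\lfloor a/2\rfloor}\M(\widehat{G}).
\end{equation}
\end{thm}

With no free vertices this is Theorem \ref{tab}. With no axis vertices, \eqref{eac} reads $\M_f(H)^2=\M(\widehat{G})$. This is the reflection principle, now for every plane bipartite graph with free vertices on its outer face, with no signs and no compatibility condition. Free boundaries can also be removed by attaching a gadget that is not bipartite \cite{GJL,BLQ}. The point of the reflection principle is that the new graph stays bipartite. Some condition like \eqref{eaa} is needed, as we explain in Remark \ref{tbb}.

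Without planarity, a signed identity remains. Let $J_n$ be the $n\times n$ permutation matrix that reverses the order of the coordinates.

\begin{thm}\label{tad}
For any $m\times n$ matrices $P$ and $Q$ with $m\leq n$,
\begin{equation}\label{ead}
\sigma\begin{bmatrix}P&QJ_n\\ J_mQ&J_mPJ_n\end{bmatrix}=\det\big[(P-Q)\,U_n\,(P+Q)^T\big].
\end{equation}
\end{thm}

The matrix on the left is the general path matrix of an acyclic directed graph with an automorphism that reverses the $2m$ starting points and the $2n$ ending points. The case $Q=0$ is Theorem \ref{taa}. Theorem \ref{tad} evaluates $\det[AU_nB^T]$ for two unrelated matrices $A$ and $B$, so it extends Theorem \ref{taa} in a different direction from \cite{CEF}. Its short proof is a variant of Gordon's reduction of a Pfaffian to a determinant \cite{Go}, which is also used in \cite{Ste,CK}.

Our main application concerns the ten symmetry classes of plane partitions \cite{St}. In an $n\times n\times h$ box, we write $\cl{P}(n,h)$, $\cl{S}(n,h)$, $\cl{TC}(n,h)$, $\cl{SC}(n,h)$, and $\cl{SSC}(n,h)$ for the sets of all, symmetric, transpose-complementary, self-complementary, and symmetric self-complementary plane partitions. When $n=h$, imposing cyclic symmetry on these five classes gives $\cl{CS}(h)$, $\cl{TS}(h)$, $\cl{CSTC}(h)$, $\cl{CSSC}(h)$, and $\cl{TSSC}(h)$. The classes with a free boundary are $\cl{S}$, $\cl{SSC}$, $\cl{TS}$, and $\cl{TSSC}$. Put $\two=\{0,1\}$, and let $\cong$ denote an explicit bijection.

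\begin{thm}\label{tae}
For all $n\geq1$ and $m\geq0$,
\begin{enumerate}
\item[(a)] $\cl{S}(n,2m)\times \cl{TC}(n,2m)\cong \cl{P}(n,2m)$,
\item[(b)] $\cl{SSC}(n,2m)\times \cl{SSC}(n,2m)\cong \cl{SC}(n,2m)$,
\item[(c)] $\cl{TS}(2n)\times \cl{CSTC}(2n)\cong \cl{CS}(2n)$,
\item[(d)] $\cl{TSSC}(2n)\times \cl{TSSC}(2n)\cong \cl{CSSC}(2n)$,
\item[(e)] $\cl{S}(n,2m+1)\cong\two^{n}\times \cl{TC}(n+1,2m)$,
\item[(f)] $\cl{TS}(2n-1)\cong\two^{2n-1}\times \cl{CSTC}(2n)$.
\end{enumerate}
Parts (a) and (b) also hold for the hexagons with holes defined in Section \ref{section4}.
\end{thm}

The classes $\cl{SSC}$ and $\cl{TSSC}$ are empty when $h$ is odd, so the theorem covers every instance of the four classes. The bijections use no involution principle, and each consists of polynomially many elementary steps.

The equalities of cardinalities follow from the known product formulas, and Ciucu \cite{C3} singled out (a)--(d) as a step toward a unified treatment of the ten classes. Algebraic proofs that do not evaluate the two sides were given for (d) by Ciucu \cite{C2}, answering a question of Stanley, for (a) with holes by Ciucu and Krattenthaler \cite{CK}, and for (b) with holes by Byun \cite[Theorem 4.2(a)]{B}. The closest bijective work is that of Inoue \cite{I}, who used signed sets to relate symmetric plane partitions to staircase plane partitions. It is closely related to (e) and to (a) without holes. We know of no earlier bijection for (c), (d), or (f), or for the versions with holes.

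The remaining sections are arranged as follows.
\begin{itemize}
\item In Section \ref{section2}, we prove a lemma on pairs of matchings (Lemma \ref{tba}), and then Theorems \ref{tac} and \ref{tad}.
\item In Section \ref{section3}, we construct local bijections that move a seam through a family of nonintersecting paths until the boundary absorbs it (Lemmas \ref{tcb} and \ref{tcc}).
\item In Section \ref{section4}, we fold the symmetry classes onto a wedge (Proposition \ref{tdb}) and prove Theorem \ref{tae}.
\end{itemize}

\section{Pairs of matchings and the reflection principle}\label{section2}

Let $H$ be a bipartite graph drawn without crossings in a closed disc. Let $E=\{e_1,\ldots,e_s\}$ be a set of vertices on the boundary circle, listed in cyclic order, and let $O$ be a set of vertices disjoint from $E$. Let $\mathscr{P}(E,O)$ be the set of pairs $(\mu_1,\mu_2)$ of matchings of $H$ such that the vertices in $E$ are covered by exactly one of the two matchings, those in $O$ by neither, and all others by both.

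We call the elements of $E$ \textit{ends}. An end is \textit{positive} if it is black and covered by $\mu_1$, or white and covered by $\mu_2$. Otherwise it is \textit{negative}. Let $\mathscr{P}^+(E,O)$ and $\mathscr{P}^-(E,O)$ consist of the pairs in which the signs of $e_1,e_2,\ldots$ are $+,-,+,\ldots$ and $-,+,-,\ldots$, respectively.

The following lemma uses the path switching on which Ciucu's proof of Theorem \ref{tab} rests. The same noncrossing pairings appear in the theory of Temperley--Lieb immanants \cite{RS}.

\begin{lem}\label{tba}
If $s$ is odd, then $\mathscr{P}(E,O)$ is empty. If $s$ is even, then for either choice of sign there is a bijection
\[
\mathscr{P}(E,O)\cong\two^{s/2}\times\mathscr{P}^{\pm}(E,O)
\]
that preserves the multiset union of $\mu_1$ and $\mu_2$.
\end{lem}
\begin{proof}
The symmetric difference of $\mu_1$ and $\mu_2$ consists of cycles and of disjoint paths that pair up the ends. In particular, $s$ is even. Orient the edges of $\mu_1$ from black to white and those of $\mu_2$ from white to black. Every path is then directed from a positive end to a negative end. Exchanging $\mu_1$ and $\mu_2$ along one path reverses that path and changes nothing else.

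Disjoint paths in a disc cannot have interleaved endpoints. So if a path joins $e_i$ and $e_j$, then the ends between them are paired among themselves, and $i-j$ is odd. Hence exactly one of the $2^{s/2}$ ways of directing the paths produces the prescribed signs. Perform the exchanges that lead to it, and record at the negative end of each path whether that path was reversed. The paths are unchanged, so the map is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tac}]
The two ends of an axis edge are consecutive in the list, so they have different values of $p_i$. Their retained copies thus have different colors. They also have different colors in $H$, so these copies lie in the same $H_j$, as claimed in step (1). All edges of $\widehat{G}_\epsilon$ join black to white. To see that the graph is planar, draw $H_1$ and $H_2$ as mirror images on two hemispheres, and draw the seams in a narrow belt along the equator.

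A free matching of $G$ is the same as a triple $(\mu_0,\mu_1,\mu_2)$ of matchings of $H$. Here $\mu_0$ consists of its axis edges, $\mu_1$ of its edges above $\ell$, and $\mu_2$ of the mirror images of its edges below $\ell$. The conditions are that each axis vertex is covered by exactly one of the three, and each vertex that is neither free nor on the axis is covered by both $\mu_1$ and $\mu_2$. The ends of $(\mu_1,\mu_2)$ are the axis vertices not covered by $\mu_0$ and the free vertices covered exactly once.

Let $q_i$ be the parity of the number of $j\leq i$ such that $x_j$ is an axis vertex or an end. The class is $\epsilon$ if and only if $q_i=p_i$ whenever $p_i$ is defined. Since $\mu_0$ covers pairs of consecutive vertices, an end $x_i$ has odd position among the ends exactly when $q_i=1$. Call a triple \textit{alternating} if each end $x_i$ is positive when $q_i=1$ and negative when $q_i=0$. Apply Lemma \ref{tba} for each choice of $\mu_0$, $E$, and $O$. We obtain a weight-preserving bijection from the free matchings of class $\epsilon$ to the alternating triples of class $\epsilon$ with one bit at each negative end.

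Now place $\mu_1$ in $H_1$ and $\mu_2$ in $H_2$. An end is positive exactly when its black copy is the one covered. Thus the alternating condition at the axis vertices says that only the copies retained in step (1) are used. The negative axis ends are the white axis vertices not covered by $\mu_0$.

It remains to examine the seam of a run $x_r,\ldots,x_s$. Given a perfect matching of $\widehat{G}_\epsilon$, put $t_i=1$ if $h_i$ is matched to $b_{i+1}$ or $c_{i+1}$, put $t_i=0$ if it is matched to $b_i$ or $c_i$, and put $t_i=p_i$ if $h_i$ was deleted. In all cases $t_{r-1}=p_{r-1}$ and $t_s=p_s$. Let $\beta_i$ be $1$ if $b_i$ is covered by an edge of $H_1\cup H_2$, and $0$ otherwise. Define $\omega_i$ in the same way for $w_i$. The vertex $b_i$ needs a partner in $\{h_{i-1},h_i\}$ when $\beta_i=0$, and $c_i$ needs one when $\omega_i=1$. The number of partners supplied is $t_{i-1}+1-t_i$. Therefore
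\begin{equation}\label{eba}
t_i-t_{i-1}=\beta_i-\omega_i .
\end{equation}
So $t_i$ rises from $0$ to $1$ at positive ends, falls from $1$ to $0$ at negative ends, and is constant elsewhere. By induction along the list, $t_i=q_i$, and the triple is alternating of class $\epsilon$.

Conversely, for an alternating triple of class $\epsilon$, the numbers $t_i=q_i$ satisfy \eqref{eba}, so each square can be completed. The completion is unique unless both $b_i$ and $c_i$ need a partner. This happens exactly at the negative ends, where there are two completions, and the bit at that end selects one. Each uncovered copy of $x_i$ contributes exactly one edge of weight $z_{x_i}$. This gives the bijection.

Each axis edge has exactly one white end, so a matching with $j$ axis edges carries $w(\epsilon)-j$ bits. Halving the axis weights gives \eqref{eab}. In the situation of \eqref{eac}, we have $p_i\equiv i\pmod 2$ for $i\leq a$, so $w(\epsilon)=\lfloor a/2\rfloor$.
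\end{proof}

\begin{rem}\label{tbb}
One would like \eqref{eac} to hold for free vertices in arbitrary positions. If $G$ is two disjoint copies of $H$ and every vertex is free, then $\M_f(G)$ is the square of the number of all matchings of $H$. Computing that number is $\#\mathrm{P}$-complete for planar bipartite graphs \cite{V}, while perfect matchings of planar graphs can be counted in polynomial time \cite{Ka}. So, unless $\mathrm{FP}=\#\mathrm{P}$, no polynomial-time construction of a planar graph $\widehat{G}$ works in this generality.
\end{rem}

\begin{proof}[Proof of Theorem \ref{tad}]
We may take the entries to be indeterminates. Let $Z$ be the matrix on the left of \eqref{ead}. Let $E_n$ be the $n\times n$ skew-symmetric matrix with $1$ above the diagonal, and let $\mathcal{J}$ be the $n\times n$ all-ones matrix. Okada's theorem \cite[Theorem 3]{O} states that $\sigma(Z)=\Pf[ZE_{2n}Z^T]$. Reversing the last $m$ rows and the last $n$ columns of $Z$ gives
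\[
\sigma(Z)=(-1)^{\binom m2}\Pf\left(\begin{bmatrix}P&Q\\Q&P\end{bmatrix}\begin{bmatrix}E_n&\mathcal{J}\\-\mathcal{J}&-E_n\end{bmatrix}\begin{bmatrix}P&Q\\Q&P\end{bmatrix}^T\right).
\]
Replace the two block rows of the first factor by their sum and their difference, and do the same in the transposed factor. This multiplies the Pfaffian by $(-2)^m$. The two diagonal blocks of the product become zero. Since $\mathcal{J}-E_n=U_n^T$, the upper right block becomes $L=-2(P+Q)U_n^T(P-Q)^T$. The new Pfaffian equals $(-1)^{\binom m2}\det L$, and \eqref{ead} follows on transposing.
\end{proof}

\section{Moving a seam through nonintersecting paths}\label{section3}

A \textit{configuration} is a finite subset $X=\{x_1<\cdots<x_r\}$ of $\mathbb{Z}$ or of $\mathbb{Z}+\frac12$. Its elements are \textit{particles}. We write $X\geq a$ if all particles are at least $a$, and we use $X>a$ similarly. The bracket $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one.

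A \textit{state} $\Phi$ assigns a finite set $\Phi(X)$ to each configuration, and a \textit{kernel} $\mathsf{k}$ assigns a finite set $\mathsf{k}(X,Y)$ to each pair of configurations. Values that we do not specify are empty. We multiply states and kernels as we would vectors and matrices:
\[
\Phi\mathsf{k}(Y)=\bigsqcup_X\Phi(X)\times\mathsf{k}(X,Y),\qquad \langle\Phi,\Psi\rangle=\bigsqcup_X\Phi(X)\times\Psi(X),
\]
and likewise for two kernels. For states or kernels, $\cong$ means a bijection for each value of the arguments.

For configurations $X$ and $Y$ of size $r$ in the same coset of $\mathbb{Z}$, define
\begin{itemize}
\item $\ke(X,Y)$ to be a point if $x_i-y_i\in\{0,1\}$ for all $i$,
\item $\kh(X,Y)$ to be a point if $y_1\leq x_1<y_2\leq x_2<\cdots<y_r\leq x_r$,
\item $\ku(X,Y)=\two^{|X\setminus Y|}$ if $y_1\leq x_1\leq y_2\leq x_2\leq\cdots\leq y_r\leq x_r$.
\end{itemize}
The last condition says that the elements of $X\triangle Y$, in increasing order, lie alternately in $Y$ and in $X$, starting with $Y$. Thus $\ku$ describes a seam. If $|X|=|Y|+1$, put $\ku'(X,Y)=\ku(X,\{y_0\}\cup Y)$ for any $y_0$ below $X\cup Y$. This is $\two^{|X\setminus Y|}$ when the elements of $X\triangle Y$ alternate starting with $X$.

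We also need four \textit{step kernels}. In each of them, the $i$-th particle of $X$ goes to the $i$-th particle of $Y$.
\begin{itemize}
\item In $\kd$, each particle moves by $\pm\frac12$.
\item In $\kt$, each particle moves up by $1$ or $2$.
\item In $\kg$, each particle stays or moves down by $1$, and each one that moves carries a bit.
\item In $\kf$, each particle stays or moves up by $1$, and each one that moves carries a bit.
\end{itemize}
Each of these is $\ke$ followed by a translation, possibly with bits on the particles that $\ke$ moves or on those that it fixes. Since $\kf(X,Y)=\kg(Y,X)$, we have $\langle\Phi\kg,\Psi\rangle=\langle\Phi,\Psi\kf\rangle$.

Part (a) of the next lemma is a case of tableau switching \cite{BSS}. Part (b) uses the Bender--Knuth involution \cite{BK}, which was applied to $\cl{TSSC}$ in \cite{MRR}.

\begin{lem}\label{tca}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\kh\ke\cong\ku\cong\ke\kh$, and the composite bijection preserves the number of particles moved by $\ke$.
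\item[(b)] Any two of $\ke,\kd,\kt,\kf,\kg,\ku$ commute up to $\cong$.
\item[(c)] If $a$ lies in the coset of $X$ and $Y$, and $Y\geq a-1$, then
\[
\bigsqcup_{Z\geq a}\ke(X,Z)\times\ku(Z,Y)\cong\two^{[a-1\in Y]}\times\bigsqcup_{V\geq a}\ku(X,V)\times\ke(V,Y).
\]
\item[(d)] We have $\kd\ku'\cong\two\times\ku'\kd$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $x_0=-\infty$ and $y_{r+1}=\infty$. An element of $\kh\ke(X,Y)$ is a choice of $z_i\in\{y_i,y_i+1\}$ with $x_{i-1}<z_i\leq x_i$, made independently for each $i$. A choice exists exactly when $x_{i-1}\leq y_i\leq x_i$. There are two choices exactly when $y_i\notin X$, and $\ke$ is forced to move the particle exactly when $y_i=x_{i-1}$.

An element of $\ke\kh(X,Y)$ is a choice of $z_i\in\{x_i-1,x_i\}$ with $y_i\leq z_i<y_{i+1}$. A choice exists exactly when $y_i\leq x_i\leq y_{i+1}$. There are two choices exactly when $x_i\notin Y$, and the move is forced exactly when $x_i=y_{i+1}$.

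In both cases, record the free choices from bottom to top, writing $1$ if $\ke$ moves the particle. This gives the two bijections. The numbers of forced moves agree, which proves the last claim.

(b) Consider an element of $\ke\ke(X,Y)$. The intermediate position of the $i$-th particle is determined unless $x_i-y_i=1$, in which case we call the particle \textit{loose}. A \textit{block} is a maximal set of loose particles whose positions in $X$ are consecutive. The condition that the intermediate positions be distinct only constrains particles in the same block. In a block of size $l$, it says that for some $0\leq i\leq l$ the lowest $i$ particles move in the first step and the others in the second.

Replacing $i$ by $l-i$ exchanges the numbers of moves in the two steps, block by block. Bits can therefore be carried along, in order, within each block, while the other particles keep theirs. So any two step kernels commute, and they commute with $\ke$. By (a), and again carrying the bits in order, they commute with $\kh$. Hence they and $\ke$ commute with $\ku\cong\ke\kh$.

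(c) If $Y\geq a$, then both restrictions are automatic and (b) applies. Suppose that $y_1=a-1$. For $Z\geq a$ we have $y_1\notin Z$. So in $\ku(Z,Y)\cong\kh\ke(Z,Y)$, the lowest intermediate particle is $a-1$ or $a$ according to a free bit. Splitting off this bit turns the left side into
\[
\two\times\bigsqcup_{Z\geq a,\ V\geq a}\ke(X,Z)\times\kh(Z,V)\times\ke(V,Y).
\]
Here $V\geq a$ implies $Z\geq a$. Now apply $\ke\kh\cong\ku$.

(d) Apply $\kd\ku\cong\ku\kd$ to the pair $(X,\{y_0\}\cup Y)$ with $y_0$ far below $X$ and $Y$. On the right, the lowest intermediate particle is $y_0+\frac12$ or $y_0-\frac12$, independently of the others.
\end{proof}

We will use (c) with $\kd$ or $\kt$ in place of $\ke$, which only translates $Z$ and $Y$.

We now define two pairs of families of states. They will describe the tilings of a wedge of angle $90^\circ$ and of a wedge of angle $30^\circ$.

For the first pair, fix an integer $h\geq0$ and a set $K$ of positive integers, with $K=\emptyset$ if $h$ is odd. The state $A_0$ is a point at the configuration formed by the positive numbers among $\frac{h-1}2,\frac{h-3}2,\ldots$. The state $B_0$ is defined in the same way using the nonnegative ones. Put $B_0^*=B_0$, and $B_j^*(X)=\two^{[0\in X]}\times B_j(X)$ for $j\geq1$. If $j+1\notin 2K$, set
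\[
A_{j+1}(Y)=A_j\kd(Y)\ \text{ for }Y>0,\qquad B_{j+1}(Y)=B_j^*\kd(Y)\ \text{ for }Y\geq0 .
\]
If $j+1\in2K$, set instead
\[
A_{j+1}(\{\tfrac12\}\cup Y)=A_j\kd(Y),\qquad B_{j+1}(\{\tfrac12\}\cup Y)=B_j\kd(Y)\qquad\text{for }Y\geq\tfrac32 .
\]

\begin{lem}\label{tcb}
\leavevmode
\begin{enumerate}
\item[(a)] If $h$ is even, then $A_j\ku(Y)\cong B_j^*(Y)$ for all $j\geq0$ and $Y\geq0$.
\item[(b)] If $h$ is odd, then $B_j\ku'(Y)\cong\two^j\times A_j(Y)$ for all $j\geq1$ and $Y>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $j=0$, no particle can move down and remain nonnegative, so the claim holds. We pass from $j$ to $j+1$. If $j$ is even, then $A_j$ is supported on half-integers. Lemma \ref{tca}(c) and the induction hypothesis give
\[
A_{j+1}\ku(Y)\cong\two^{[0\in Y]}\times\bigsqcup_{V>0}A_j\ku(V)\times\kd(V,Y)\cong B_{j+1}^*(Y).
\]
If $j$ is odd and $j+1\notin2K$, then $A_{j+1}=A_j\kd$, and
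\[
A_j\kd\ku(Y)\cong A_j\ku\kd(Y)\cong B_j^*\kd(Y)=B^*_{j+1}(Y).
\]
The induction hypothesis applies because $Y\geq\frac12$ forces the configuration before the last step to be nonnegative. If $j+1\in2K$, then both sides are empty unless $Y=\{\frac12\}\cup Y'$ with $Y'\geq\frac32$. In that case $A_{j+1}\ku(Y)=A_j\kd\ku(Y')\cong B_j^*\kd(Y')=B_j\kd(Y')$, as required.

(b) Write $h=2m+1$. The state $B_1$ is a point at $X=\{\frac12,\ldots,m+\frac12\}$. Both $\ku'(X,Y)$ and $A_1(Y)$ are empty unless $Y$ is $X$ with one particle removed, and then they are $\two$ and a point. This settles $j=1$. If $j$ is odd, then $B_{j+1}=B_j\kd$, and the step to $j+1$ follows from Lemma \ref{tca}(d). If $j\geq2$ is even, it suffices to show, for integer configurations $X\geq0$ and for $Y>0$, that
\begin{equation}\label{eca}
\two^{[0\in X]}\times\bigsqcup_{Z>0}\kd(X,Z)\times\ku'(Z,Y)\cong\two\times\bigsqcup_{V>0}\ku'(X,V)\times\kd(V,Y).
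\end{equation}
If $0\notin X$, the restrictions are automatic and this is Lemma \ref{tca}(d). If $X=\{0\}\cup X'$, then $Z=\{\frac12\}\cup Z'$ with $Z'\geq\frac32$, and
\[
\ku'(Z,Y)=\two^{[1/2\notin Y]}\times\ku(Z',Y),\qquad \ku'(X,V)=\two\times\ku(X',V).
\]
Lemma \ref{tca}(c), applied to $X'$, supplies the factor $\two^{[1/2\in Y]}$, and \eqref{eca} follows.
\end{proof}

For the second pair, let $C_0=D_0$ be a point at the empty configuration, and set
\begin{align*}
C_{r+1}(\{0\}\cup Y)&=C_r\kt(Y)&&\text{for }Y>0,\\
D_{r+1}(\{y\}\cup Y)&=\two^{y}\times D_r\kt(Y)&&\text{for }y\in\{0,1\}\text{ and }Y>y .
\end{align*}
Note that $C_r$ is supported on configurations $\geq0$, and $C_r\kt$ on configurations $\geq1$.

\begin{lem}\label{tcc}
For all $r\geq0$,
\begin{enumerate}
\item[(a)] $C_r\kf\cong D_r$,
\item[(b)] $C_r\ku(Y)\cong C_r\kg(Y)$ for $Y\geq-1$,
\item[(c)] $C_r\kf\kf(Y)\cong\two^{2r}\times C_r\kt(Y)$ for $Y\geq1$.
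\end{enumerate}
\end{lem}
\begin{proof}
All parts are trivial for $r=0$. We pass from $r$ to $r+1$, writing $Y=\{y\}\cup Y'$ with $y=\min Y$.

(a) Both sides are empty unless $y\in\{0,1\}$. In that case,
\[
C_{r+1}\kf(Y)=\two^y\times C_r\kt\kf(Y')\cong\two^y\times C_r\kf\kt(Y')\cong D_{r+1}(Y).
\]

(b) Both sides are empty unless $y\in\{-1,0\}$, and then $Y'\geq0$. By definition,
\[
C_{r+1}\ku(Y)=\two^{[0\notin Y]}\times C_r\kt\ku(Y'),\qquad C_{r+1}\kg(Y)=\two^{[y=-1]}\times C_r\kt\kg(Y').
\]
Since $C_r\kt$ is supported on configurations $\geq1$, Lemma \ref{tca}(c) gives
\[
C_r\kt\ku(Y')\cong\two^{[0\in Y']}\times\bigsqcup_{V\geq-1}C_r\ku(V)\times\kt(V,Y').
\]
The state $C_r\kg$ is supported on configurations $\geq-1$. So by induction the last union is in bijection with $C_r\kg\kt(Y')\cong C_r\kt\kg(Y')$. Finally, $[0\notin Y]+[0\in Y']=[y=-1]$.

(c) Both sides are empty unless $y\in\{1,2\}$. Then $C_{r+1}\kt(Y)=C_r\kt\kt(Y')$, so by induction the right side is in bijection with
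\begin{equation}\label{ecb}
\two^2\times\bigsqcup_{Z\geq1}C_r\kf\kf(Z)\times\kt(Z,Y').
\end{equation}
On the left side, the lowest particle goes from $0$ to $y$ in two steps of $\kf$. Counting bits, it can do so in four ways. If $Y'\geq3$, then none of the four interferes with the other particles, and the restriction in \eqref{ecb} is automatic. The bijection then comes from $\kt\kf\kf\cong\kf\kf\kt$.

Otherwise $y=1$ and $\min Y'=2$. The two ways in which the lowest particle moves in the first step require the other particles to be at least $2$ after that step. After commuting $\kt$ with the first $\kf$, it remains to show for each $X\geq0$ that
\begin{equation}\label{ecc}
\bigsqcup_V\two^{1+[V\geq2]}\times\kt(X,V)\times\kf(V,Y')\cong\two^2\times\bigsqcup_{Z\geq1}\kf(X,Z)\times\kt(Z,Y').
\end{equation}
If $X\geq1$, then $V\geq2$ and $Z\geq1$ are automatic, and we use $\kt\kf\cong\kf\kt$. If $x_1=0$, then the lowest particle is loose in the sense of the proof of Lemma \ref{tca}(b). Let $l$ be the size of its block, and treat all other particles as in that proof.

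On the left of \eqref{ecc}, the lowest $i$ particles of this block are moved by $\kf$ for some $0\leq i\leq l$, and $V\geq2$ exactly when $i=0$. On the right, $Z\geq1$ forces all $l$ particles to be moved by $\kf$. So we need
\[
\two^2\sqcup\bigsqcup_{i=1}^{l}\two^{1+i}\cong\two^{2+l}.
\]
This bijection prefixes $0^l$ to a word in the first set and $0^{l-i}1$ to a word in $\two^{1+i}$.
\end{proof}

\section{Applications to symmetry classes of plane partitions}\label{section4}

Draw the triangular lattice with one family of lines vertical, and color the left-pointing unit triangles black. Let $R$ be the hexagon centered at the origin with two vertical sides of length $h$ and four sides of length $n$. Its lozenge tilings correspond to the plane partitions in an $n\times n\times h$ box \cite{DT}. Transposition corresponds to the reflection $\beta$ in the vertical axis, complementation to rotation by $180^\circ$, and cyclic symmetry to rotation by $120^\circ$.

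When $h$ is even, we allow holes. Given a set $K$ of positive integers at most $n/2$, remove for each $k\in K$ the left-pointing triangle of side $2$ that is symmetric about the horizontal axis and whose vertical side lies $2k$ columns from the left side of $R$. Also remove its image under $\beta$. These are the regions of \cite{CK} and of \cite[Theorem 4.2(a)]{B}.

Let $\ell_\beta$ be the ray from the origin pointing up. We treat two cases together.
\begin{itemize}
\item \textit{Case I.} The region $R$ is any of the above, and $\ell_\alpha$ is the ray from the origin pointing left.
\item \textit{Case II.} We have $n=h$, there are no holes, and $\ell_\alpha$ is the ray from the origin through the midpoint of the northwest side.
\end{itemize}
Let $\alpha$ be the reflection in the line containing $\ell_\alpha$, and let $\Gamma=\langle\alpha,\beta\rangle$. The rotation $(\alpha\beta)^2$ is trivial in Case I and has order $3$ in Case II. Let $\T^\gamma$ be the set of tilings invariant under $\gamma$ and $(\alpha\beta)^2$, and let $\T^\Gamma$ be the set of those invariant under $\Gamma$. The symmetry classes are then as follows.
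\[
\begin{array}{c|ccccc}
&\T^1&\T^\alpha&\T^\beta&\T^{\alpha\beta}&\T^\Gamma\\\hline
\text{Case I}&\cl{P}&\cl{TC}&\cl{S}&\cl{SC}&\cl{SSC}\\
\text{Case II}&\cl{CS}&\cl{CSTC}&\cl{TS}&\cl{CSSC}&\cl{TSSC}
\end{array}
\]

Let $W$ be the wedge between the two rays. The unit triangles of $R$ bisected by $\ell_\alpha$ are the \textit{axis triangles}. Their colors alternate along the ray. Let $W^-$ be the union of the unit triangles of $R$ contained in $W$, and let $W^+$ be $W^-$ together with the axis triangles.

An \textit{axis lozenge} is a lozenge whose long diagonal lies on the line containing $\ell_\alpha$. It is \textit{inner} if it is contained in $W^+$. The inner axis lozenges are disjoint, and they cover all axis triangles with two possible exceptions. One is the outermost axis triangle, when $h$ is odd. The other occurs in Case I when $n+h$ is odd. The origin is then the midpoint of the vertical side of a black axis triangle, which we call the \textit{central triangle}.

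A \textit{site} is a unit segment of a vertical lattice line. In a tiling, a site is \textit{occupied} unless it is the short diagonal of a lozenge. We consider tilings of $W^\pm$ in which horizontal lozenges may protrude through the vertical axis. The \textit{configuration} of such a tiling is the set of occupied sites of the hexagon with midpoint on $\ell_\beta$. We label a site by the height of its midpoint in Case I, and by that height minus $\frac12$ in Case II. By convention, the vertical side of the central triangle is unoccupied in tilings of $W^-$.

Let $\Phi(X)$ be the set of tilings of $W^-$ with configuration $X$. Let $\Psi(X)$ be the set of tilings of $W^+$ with configuration $X$, decorated with one bit for each inner axis lozenge that is not used. Let $\Psi^*(X)$ be the same, with one more bit if there is a central triangle and its vertical side is occupied.

\begin{prop}\label{tda}
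In Case I, $\Phi=A_n$, $\Psi=B_n$, and $\Psi^*=B_n^*$. In Case II, $\Phi=C_{\lceil h/2\rceil}$ and $\Psi=\Psi^*=D_{\lfloor h/2\rfloor}$.
\end{prop}
\begin{proof}
The lozenges with vertical sides form nonintersecting paths that run from left to right through the occupied sites. These paths change height by $\pm\frac12$ in each column, and they determine the tiling.

In Case I, the paths start on the left side of $R$ and at the upper site of the vertical side of each hole. They stay at positive height in $W^-$ and at nonnegative height in $W^+$. An inner axis lozenge is unused exactly when a path passes through its short diagonal. Reading the columns from left to right gives the recursions for $A_j$ and $B_j$.

In Case II, write $(c,k)$ for the site on the $c$-th line to the left of the vertical axis whose midpoint has height $k-\frac{c-1}{2}$. The northwest side imposes $k\leq h-1$, and a path goes from $(c+1,k)$ to $(c,k)$ or $(c,k-1)$. The axis triangles are the black triangles with side $(c,2c)$ and the white triangles with side $(c+1,2c+1)$. So in $W^-$ a path starts at $(c,2c)$ whenever $2c\leq h-1$. In $W^+$ a path starts at $(c+1,2c+1)$ whenever $2c+1\leq h-1$, and the corresponding axis lozenge is used exactly when its first step leads to $(c,2c)$. The part of the wedge to the left of the line $c=1$ is a translate of the wedge for $h-2$, with the labels $k$ increased by $2$. This gives the recursions for $C_r$ and $D_r$.
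\end{proof}

The next proposition is the reflection principle for the hexagon. As equalities of numbers, the two statements in \eqref{edb} are instances of Ciucu's factorization method \cite{C1,C2,C3}. Those in \eqref{edc} need both the axis and the free boundary, as in Theorem \ref{tac}.

\begin{prop}\label{tdb}
If $h$ is even, then in both cases
\begin{gather}
\T^\alpha\cong\langle\Phi,\Phi\rangle,\qquad \T^\Gamma\times\T^\Gamma\cong\langle\Phi\ku,\Phi\rangle,\label{eda}\\
\T^{\alpha\beta}\cong\langle\Psi^*,\Phi\rangle,\qquad \T^1\cong\langle\Psi^*,\Psi\rangle\times\T^\alpha.\label{edb}
\end{gather}
For all $h$, the set $\T^\beta$ is in bijection with the following set.
\begin{equation}\label{edc}
\begin{array}{c|cc}
&h\text{ even}&h\text{ odd}\\\hline
\text{Case I}&\langle\Phi\ku,\Psi\rangle&\langle\Psi\ku',\Phi\rangle\\
\text{Case II}&\langle\Psi\ku,\Phi\rangle&\langle\Phi\ku',\Psi\rangle
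\end{array}
\end{equation}
\end{prop}
\begin{proof}
Let $H$ be the dual graph of $W^+$ without the edges that correspond to axis lozenges. For each triangle of $W^+$ with a side on $\ell_\beta$, other than the central triangle, attach a white pendant vertex. Its edge represents the lozenge protruding through that side. Draw $H$ in $W$ with the axis triangles on $\ell_\alpha$ and the pendant vertices on $\ell_\beta$. We order these boundary vertices inward along $\ell_\alpha$ and then upward along $\ell_\beta$.

We first prove \eqref{edc}. For $T\in\T^\beta$, let $\mu_0$ be the set of axis lozenges of $T$ that contain an axis triangle. Let $\mu_1$ and $\mu_2$ be the matchings of $H$ induced by $T$ and $\alpha T$. Each axis triangle is covered by exactly one of $\mu_0,\mu_1,\mu_2$, and each triangle of $W^-$ is covered by both $\mu_1$ and $\mu_2$. The set $W\cup\alpha W$ is a fundamental domain for the group generated by $\beta$ and $(\alpha\beta)^2$, and it is bounded by mirrors of this group. So each such triple comes from exactly one $T\in\T^\beta$.

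Call an end of $(\mu_1,\mu_2)$ \textit{early} if it is an axis triangle other than the central triangle, and \textit{late} otherwise. The early ends alternate in color. The last of them, if there is one, is white in Case I and black in Case II. Apply Lemma \ref{tba} with the alternating signs for which all early ends are covered by $\mu_1$ and the first late end is positive in Case I and negative in Case II. These requirements are consistent by the previous observation. If the central triangle is an end, then it is the first late end, so it too is covered by $\mu_1$.

After this, $\mu_0\cup\mu_1$ is a tiling of $W^+$ and $\mu_2$ is a tiling of $W^-$. Call their configurations $X$ and $Y$. The late ends correspond to the elements of $X\triangle Y$ in increasing order, and the positive ones to the elements of $X\setminus Y$. So the only remaining condition is that the elements of $X\triangle Y$ alternate, starting with $X$ in Case I and with $Y$ in Case II.

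The number of bits is half the number of ends. This is one bit for each unused inner axis lozenge, together with $\lceil|X\triangle Y|/2\rceil$ further bits. The rounding accounts for the outermost axis triangle when $h$ is odd. By Proposition \ref{tda}, $|X|=|Y|$ if $h$ is even, while for odd $h$ we have $|X|=|Y|+1$ in Case I and $|Y|=|X|+1$ in Case II. Comparing with the definitions of $\ku$ and $\ku'$ gives \eqref{edc}.

Now let $h$ be even. A tiling invariant under $\alpha$ covers each axis triangle by an axis lozenge. Hence $\T^\alpha$ is the set of tilings of $W^-\cup\beta W^-$, and $\T^\Gamma\cong\bigsqcup_X\Phi(X)$. For a pair of tilings of $W^-$, all ends are pendant vertices, and Lemma \ref{tba} gives the second bijection in \eqref{eda}.

A tiling $T\in\T^{\alpha\beta}$ is encoded by a triple as above. Now $\alpha T=\beta T$, and the gluing condition along $\ell_\beta$ is that no pendant vertex is an end. The number of ends is even, so the central triangle is not an end either. The same application of Lemma \ref{tba} gives $X=Y$. Thus $\T^{\alpha\beta}\cong\langle\Psi,\Phi\rangle=\langle\Psi^*,\Phi\rangle$.

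Finally, encode $T\in\T^1$ in the same way on the doubled region $W^+\cup\beta W^+$. Both of its bounding rays are mirrors of the group generated by $\alpha$ and $(\alpha\beta)^2$. The ends are the triangles of the unused axis lozenges on these two rays. Their colors alternate as we go inward along one ray and outward along the other. By Lemma \ref{tba}, we may therefore assume that $\mu_1$ covers all of them, at the cost of one bit for each unused axis lozenge. Then $\mu_0\cup\mu_1$ with these bits is an element of $\langle\Psi^*,\Psi\rangle$, and $\mu_2$ is an element of $\langle\Phi,\Phi\rangle\cong\T^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tae}]
We use Propositions \ref{tda} and \ref{tdb} throughout. For (a) and (b), with or without holes, we are in Case I with $h=2m$. Lemma \ref{tcb}(a) gives
\[
\T^\beta\cong\langle\Phi\ku,\Psi\rangle\cong\langle\Psi^*,\Psi\rangle,\qquad
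\T^\Gamma\times\T^\Gamma\cong\langle\Phi\ku,\Phi\rangle\cong\langle\Psi^*,\Phi\rangle .
\]
Both parts now follow from \eqref{edb}.

For (e), take Case I with $h=2m+1$. By Lemma \ref{tcb}(b),
\[
\cl{S}(n,2m+1)\cong\langle B_n\ku',A_n\rangle\cong\two^n\times\langle A_n,A_n\rangle .
\]
The state $A_0$ for height $2m+1$ equals the state $A_1$ for height $2m$, since both are a point at $\{1,\ldots,m\}$. So $\langle A_n,A_n\rangle\cong \cl{TC}(n+1,2m)$ by \eqref{eda}.

For (c) and (d), take Case II with $h=2n$, and write $C=C_n$ and $D=D_n$. By Lemma \ref{tcc}(a) and (b),
\[
\cl{TSSC}(2n)^2\cong\langle C\ku,C\rangle\cong\langle C\kg,C\rangle=\langle C,C\kf\rangle\cong\langle C,D\rangle\cong \cl{CSSC}(2n),
\]
which is (d). Using also Lemma \ref{tca}(b), we get
\begin{align*}
\cl{TS}(2n)\cong\langle D\ku,C\rangle&\cong\langle C\kf\ku,C\rangle\cong\langle C\ku\kf,C\rangle\cong\langle C\kg\kf,C\rangle\\
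&\cong\langle C\kf\kg,C\rangle=\langle C\kf,C\kf\rangle\cong\langle D,D\rangle .
\end{align*}
Lemma \ref{tcc}(b) applies in the last step of the first line because $\kf$ raises a particle by at most $1$ and $C$ is supported on configurations $\geq0$. Together with \eqref{edb}, this proves (c).

For (f), take Case II with $h=2n-1$. For $Y\geq0$, Lemma \ref{tcc}(b) gives
\[
C_n\ku'(Y)=C_n\ku(\{-1\}\cup Y)\cong C_n\kg(\{-1\}\cup Y)=\two\times C_{n-1}\kt\kg(Y).
\]
Since $C_{n-1}\kt$ is supported on configurations $\geq1$, Lemma \ref{tcc}(a) and (c) give
\begin{align*}
\cl{TS}(2n-1)\cong\langle C_n\ku',D_{n-1}\rangle&\cong\two\times\langle C_{n-1}\kt,\,C_{n-1}\kf\kf\rangle\\
&\cong\two^{2n-1}\times\langle C_{n-1}\kt,\,C_{n-1}\kt\rangle .
\end{align*}
The last factor is $\langle C_n,C_n\rangle\cong \cl{CSTC}(2n)$, which proves (f).
\end{proof}

For example, take the cube of side $4$. The state $C_2$ is a point at each of $\{0,1\}$ and $\{0,2\}$. The state $D_2$ has $1,3,2,6,4$ elements at $\{0,1\}$, $\{0,2\}$, $\{0,3\}$, $\{1,2\}$, $\{1,3\}$, respectively. Then $\langle D_2\ku,C_2\rangle$ has $31+35=66$ elements, and $\langle D_2,D_2\rangle$ has $1+9+4+36+16=66$. Also $\langle C_2,C_2\rangle$ has $2$ elements and $\langle D_2,C_2\rangle$ has $4$. These agree with the known values $|\cl{TS}(4)|=66$, $|\cl{CSTC}(4)|=2$, $|\cl{CS}(4)|=132$, and $|\cl{CSSC}(4)|=4$.

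\begin{thebibliography}{99}

\bibitem{BK} E.~A. Bender and D.~E. Knuth, Enumeration of plane partitions, \emph{J. Combin. Theory Ser. A} 13 (1972), 40--54.

\bibitem{BSS} G. Benkart, F. Sottile, and J. Stroomer, Tableau switching: algorithms and applications, \emph{J. Combin. Theory Ser. A} 76 (1996), 11--43.

\bibitem{BLQ} N. Berestycki, M. Lis, and W. Qian, Free boundary dimers: random walk representation and scaling limit, arXiv:2102.12873.

\bibitem{B} S.~H. Byun, A reflection principle for nonintersecting paths and lozenge tilings with free boundaries, arXiv:2508.12135.

\bibitem{CEF} S. Chern, T. Eisenk\"olbl, I. Fischer, M. Gangl, M. Gatzweiler, \'A. Guti\'errez, C. Krattenthaler, N. Kumari, M. Reibnegger, M. Sch\"onfelder, and A. Yoshida, More minor summation formulae, arXiv:2603.21021.

\bibitem{C1} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, \emph{J. Combin. Theory Ser. A} 77 (1997), 67--97.

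\bibitem{C2} M. Ciucu, The equivalence between enumerating cyclically symmetric, self-complementary and totally symmetric, self-complementary plane partitions, \emph{J. Combin. Theory Ser. A} 86 (1999), 382--389.

\bibitem{C3} M. Ciucu, Four factorization formulas for plane partitions, arXiv:1503.07915.

\bibitem{CK} M. Ciucu and C. Krattenthaler, A factorization theorem for lozenge tilings of a hexagon with triangular holes, arXiv:1403.3323.

\bibitem{DT} G. David and C. Tomei, The problem of the calissons, \emph{Amer. Math. Monthly} 96 (1989), 429--431.

\bibitem{GJL} A. Giuliani, I. Jauslin, and E.~H. Lieb, A Pfaffian formula for monomer-dimer partition functions, arXiv:1510.05027.

\bibitem{Go} B. Gordon, Notes on plane partitions V, \emph{J. Combin. Theory Ser. B} 11 (1971), 157--168.

\bibitem{I} T. Inoue, A bijection between symmetric plane partitions and quasi transpose complementary plane partitions, arXiv:2509.17064.

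\bibitem{Ka} P.~W. Kasteleyn, Graph theory and crystal physics, in \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem{MRR} W.~H. Mills, D.~P. Robbins, and H. Rumsey, Jr., Self-complementary totally symmetric plane partitions, \emph{J. Combin. Theory Ser. A} 42 (1986), 277--292.

\bibitem{O} S. Okada, On the generating functions for certain classes of plane partitions, \emph{J. Combin. Theory Ser. A} 51 (1989), 1--23.

\bibitem{RS} B. Rhoades and M. Skandera, Temperley--Lieb immanants, \emph{Ann. Comb.} 9 (2005), 451--494.

\bibitem{St} R.~P. Stanley, Symmetries of plane partitions, \emph{J. Combin. Theory Ser. A} 43 (1986), 103--113.

\bibitem{Ste} J.~R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} 83 (1990), 96--131.

\bibitem{V} S.~P. Vadhan, The complexity of counting in sparse, regular, and planar graphs, \emph{SIAM J. Comput.} 31 (2001), 398--427.

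\end{thebibliography}

\end{document}
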